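\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\dbc}{DBC}
\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\sig}{sig}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem*{introsmall}{Proposition~\ref{prop:small}}
\newtheorem*{introlarge}{Proposition~\ref{prop:large}}
\numberwithin{equation}{section}

\begin{document}

\title{The two census L-space knots without quasi-alternating surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker, Kegel, and McCoy showed that $630$ of the $632$ L-space knots in the SnapPy census have a quasi-alternating surgery and that the other two, $t09847$ and $o9\_30634$, have none. In this article, we give a shorter proof of the second statement. Small slopes are excluded because a certain lattice vector fails to be primitive. Large slopes are excluded by one class in the Khovanov homology of a Montesinos link, which we find by hand. We still rely on computed hyperbolicity and symmetry data for the fillings, and we do not give a new proof of the first statement.
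\end{abstract}

\maketitle

\section{Introduction}

A slope $r\in\Q$ of a knot $K$ in $S^3$ is called \textit{quasi-alternating} if the Dehn surgery $K(r)$ is the double branched cover $\dbc(L)$ of a quasi-alternating link $L$. Such a cover is an L-space, so only L-space knots can have these slopes. The main result of Baker--Kegel--McCoy~\cite{BKM_QA} decides the converse for the $632$ L-space knots whose complements lie in the SnapPy census of manifolds with at most nine tetrahedra.

\begin{thm}[Baker--Kegel--McCoy]\label{thm:BKM}\hfill
\begin{enumerate}
\item Each census L-space knot other than $t09847$ and $o9\_30634$ has a quasi-alternating slope.
\item The knots $t09847$ and $o9\_30634$ have no quasi-alternating slope.
\end{enumerate}
\end{thm}

Part (1) is proved by producing a certificate for each of $630$ knots, mostly by computer. Teragaito~\cite{Te25} has since verified the certificates of the nine asymmetric knots by hand. Part (2) is different in kind, since it has to exclude infinitely many slopes and every possible branching set.

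\textbf{This article proves part (2) only.} We have not found a simpler proof of part (1), so we fall short of a new proof of the whole theorem.

\subsection{Earlier proofs}
Write $K_1$ for $t09847$ and $K_2$ for $o9\_30634$, mirrored so that their L-space slopes are positive. Each is strongly invertible, so $K_i(r)=\dbc(T_i(r))$ for the rational fillings $T_i(r)$ of a tangle $T_i$.

In~\cite{BKM_QA}, part (2) is quoted from~\cite{BKM_thin}, which proves the stronger statement that no surgery on $K_i$ is the double branched cover of a Khovanov thin link. That proof draws the tangles $T_i$, computes the Khovanov homology of a range of their integer fillings by machine, and applies Watson's stability theorems~\cite{Wa12}. It then treats the non-hyperbolic surgeries separately, and finds the quotients of twelve further involutions at six slopes with extra symmetry. Kegel--Teragaito~\cite{KT26} extended the result to an infinite family containing $K_2$ but not $K_1$. They replace most of the Khovanov computations by chains of skein sequences in explicit diagrams.

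The proof below needs no diagram of $T_i$, no machine computation of Khovanov homology, no stability theorem, and no analysis of the branching sets of non-hyperbolic surgeries. The computer input that remains is stated in Fact~\ref{fact:snappy}. It involves two of the twelve involutions.

\subsection{Small slopes}
Put $m_1=20$ and $m_2=16$. The first step removes all non-hyperbolic surgeries and five of the six slopes with extra symmetry, without looking at any branching set.

\begin{introsmall}
If $0<r\le m_i$, then $K_i(r)$ bounds no negative-definite $4$-manifold with $H_1=0$.
\end{introsmall}

The method is that of Greene's genus bound~\cite{Gr15}. It is used in~\cite[Proposition~8.5]{BKM_QA} to give bounds that stop at about $17.3$ for $K_1$ and at $15$ for $K_2$. What takes us up to $m_i$ is the observation that the lattice vector in this method is primitive.

\subsection{Large slopes}
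Put $n_1=18$ and $n_2=14$. These are the slopes of Seifert fibered surgeries on $K_1$ and $K_2$.

\begin{introlarge}
If $r\in\Q$ and $r\ge n_i$, then the link $T_i(r)$ is not quasi-alternating.
\end{introlarge}

We show that the Khovanov homology of the Montesinos link $T_i(n_i)$, in its lowest homological degree, lies off the diagonal given by the signature. This property passes to every larger slope.

Several ingredients have precedents. The skein triple of Lemma~\ref{lem:montesinos}, and the class it produces for $K_2$, appear in~\cite{KT26}. Induction over rational fillings goes back to Watson~\cite{Wa12}, and normalizing by the signature to Manolescu--Ozsv\'ath~\cite{MO08}. For $K_1$ we use Lee's theorem to keep a class alive in an extreme homological degree, a device also found in~\cite{Na26}.

\subsection*{Conventions}
All $4$-manifolds are smooth, compact, and oriented. Double branched covers carry the orientation lifted from $S^3$. The signature $\sigma$ of the right-handed trefoil is $-2$. We write $\Kh$ for reduced Khovanov homology with $\Z_2$-coefficients, with homological grading $h$, quantum grading $q$, and the unknot in bidegree $(0,0)$.

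\section{Prerequisites}

\subsection{Tangles}\label{sec:tangles}
Let $X$ be the one-crossing tangle whose $0$-resolution is horizontal and whose $1$-resolution is vertical, and let $\bar X$ be its mirror. In an oriented diagram, a copy of $X$ is positive exactly when its oriented resolution is horizontal. We write $S+S'$ for two tangles side by side, $S*S'$ for $S$ stacked on top of $S'$, and $N(S)$ for the numerator closure. The rational tangle of fraction $t$ is $[t]$, so that
\[
X=[1],\qquad [t]+X=[t+1],\qquad [t]*X=[t/(t+1)].
\]
With these conventions $\dbc(N([t]))$ is $t$-surgery on the unknot. If $t_1+t_2+t_3<0$, then $\dbc(N([t_1]+[t_2]+[t_3]))$ bounds a simply connected negative-definite plumbing~\cite{NR78}.

By the Montesinos trick~\cite{Mo75}, a strong inversion of a knot $K$ gives a tangle $T$ whose fillings $T(r)=N(T+[r])$ satisfy $\dbc(T(r))=K(r)$. The link $T(\infty)$ is the unknot, and $\det T(r)$ is the absolute value of the numerator of $r$.

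For $r>0$, the tangle $[r]$ is built from one crossing $X$ by the operations $+X$ and $*X$, and both operations are increasing on fractions. Hence the $0$- and $1$-resolutions of that first crossing turn $T(r)$ into $T(r_0)$ and $T(r_1)$ respectively, where $r_0<r_1\le\infty$ are the Farey neighbors with mediant $r$. In particular, $\det T(r)=\det T(r_0)+\det T(r_1)$.

\subsection{The two knots}
The knots $K_1$ and $K_2$ are the closures of the $4$-braids
\[
(\sigma_2\sigma_1\sigma_3\sigma_2)^3\,\sigma_1\,\sigma_2\sigma_1^2\sigma_2
\qquad\text{and}\qquad
(\sigma_2\sigma_1\sigma_3\sigma_2)^3\,\sigma_1^{-1}\sigma_2\sigma_1^2\sigma_2 .
\]
In the notation of Baker--Kegel~\cite{BK24} they are $K_{1,-1}$ and $K_{1,0}$. For $k\ge0$, define the Montesinos link
\[
M_k=N\big([-\tfrac12]+[\tfrac38]+[\tfrac{2}{2k+1}]\big).
\]
We quote two facts. The first is proved by hand.

\begin{fact}[{\cite[Lemma~2.2, Proposition~3.1, and their proofs]{BK24}}]\label{fact:BK}
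The knots $K_1$ and $K_2$ have positive L-space surgeries, and their genera are $7$ and $6$. They have strong inversions whose tangles satisfy $T_1(18)=M_3$ and $T_2(14)=M_4$, up to mirror image.
\end{fact}

The second consists of SnapPy computations.

\begin{fact}[{\cite{Du20}; \cite[Section~4, in particular the proof of Lemma~4.7]{BKM_thin}}]\label{fact:snappy}
For every rational $r>m_i$, the manifold $K_i(r)$ is hyperbolic. Its isometry group has order two, except for $K_1(21)$. The isometry group of $K_1(21)$ is $\Z_2^2$, and two of its three involutions have lens spaces other than $S^3$ as quotients.
\end{fact}

\subsection{Khovanov homology}
We regrade $\Kh(L)$ by
\[
a=h+\sigma(L),\qquad \eps=\frac q2-h+\frac{\sigma(L)}2,
\]
and write $\Kh^a(L)$ for the part in $a$-degree $a$.

Neither grading depends on the orientation of $L$. To see this, take a connected diagram $D$ of $L$ with $n=n_++n_-$ crossings. Its Khovanov complex has the orientation-free gradings $u=h+n_-\ge0$ and $j=q-n_++2n_-$. Checkerboard color $D$. Give a crossing weight $+1$ if its $0$-resolution merges its two white corners, and weight $-1$ otherwise. The Goeritz matrix $G(D)$ is the weighted Laplacian of the graph of white regions, with one row and column deleted. It satisfies $|\det G(D)|=\det L$, and the Gordon--Litherland formula~\cite{GL78} reads
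\begin{equation}\label{eq:GL}
c(D):=n_--\sigma(L)=\sig G(D)+\#\{\text{crossings of weight }-1\}.
\end{equation}
So $c(D)$ is independent of the orientation, and hence so are
\begin{equation}\label{eq:gradings}
a=u-c(D),\qquad \eps=\frac j2-u+\frac{n-c(D)}2 .
\end{equation}

We use two standard theorems.
\begin{itemize}
\item[(MO)] If $L$ is quasi-alternating, for example non-split alternating, then $\Kh(L)$ is supported in $\eps=0$~\cite{MO08}.
\item[(Lee)] For every orientation of a link $L$, we have $\Kh^{\sigma(L)}(L)\ne0$.
\end{itemize}
The second says that $\Kh(L)$ is non-zero in degree $h=0$. Lee~\cite{Lee05} proves this for unreduced rational homology. It passes to $\Z_2$ by universal coefficients, and then to the reduced theory because the unreduced complex is an extension of two copies of the reduced one.

The following is the exact sequence of~\cite{MO08}, with the homological grading recorded as well.

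\begin{lem}\label{lem:skein}
Let $L_0$ and $L_1$ be the $0$- and $1$-resolutions of a crossing of $L$. Suppose that $\det L=\det L_0+\det L_1$ with both summands non-zero. Then there is an exact sequence
\[
\cdots\to\Kh^{a-1}(L_1)\to\Kh^a(L)\to\Kh^{a+1}(L_0)\xrightarrow{\ \partial\ }\Kh^a(L_1)\to\cdots
\]
in which $\partial$ lowers $\eps$ by one and the other maps preserve $\eps$.
\end{lem}

\begin{proof}
The three diagrams $D$, $D_0$, $D_1$ are connected, since their determinants are non-zero. Color them so that the crossing has weight $+1$. Its white corners lie in different regions because $D_0$ is connected. Deleting the row and column of one of these regions gives
\[
G(D)=\begin{pmatrix}x+1&w^{T}\\ w&G_0\end{pmatrix},\qquad
G(D_1)=\begin{pmatrix}x&w^{T}\\ w&G_0\end{pmatrix},\qquad G(D_0)=G_0 .
\]
Put $y=x-w^TG_0^{-1}w$. Over $\Q$, the first two forms are equivalent to $(y+1)\oplus G_0$ and $(y)\oplus G_0$ by a change of basis of determinant one. The hypothesis says that $|y+1|=|y|+1$ and $y\ne0$, so $y>0$. By~\eqref{eq:GL}, $c(D)=c(D_1)=c(D_0)+1$. Now substitute~\eqref{eq:gradings} into the skein sequence, which in the gradings $(u,j)$ is
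\[
\Kh^{u-1,j-1}(D_1)\to\Kh^{u,j}(D)\to\Kh^{u,j}(D_0)\to\Kh^{u,j-1}(D_1).\qedhere
\]
\end{proof}

\section{Small slopes}

In this section, we rule out the slopes up to $m_i$.

\begin{prop}\label{prop:small}
If $0<r\le m_i$, then $K_i(r)$ bounds no negative-definite $4$-manifold with $H_1=0$.
\end{prop}

\begin{proof}
Write $K=K_i$ and $m=m_i$, and suppose that $V$ is such a manifold. If $r<m$, there is a negative-definite cobordism from $K(r)$ to $K(m)$ made of $2$-handles~\cite[Lemma~2.6]{OwSt12}. Attaching it to $V$, we may assume that $r=m$.

Let $W$ be the trace of $m$-surgery on $K$, and put $Z=V\cup(-W)$. This closed manifold is negative-definite with $H_1(Z)=0$, so its intersection form is diagonal by Donaldson's theorem~\cite{Do87}. Let $v=(v_1,v_2,\dots)$ be the generator of $H_2(W)$, written in a diagonal basis of $H_2(Z)$. Then $\sum v_j^2=m$.

The vector $v$ is primitive. Indeed, $H_2(Z)\to H_2(Z,V)$ is onto because $H_1(V)=0$, and $H_2(Z,V)$ is generated by the cocore of the $2$-handle of $W$, which meets $v$ once.

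Remove the $0$-handle of $W$ from $Z$. What remains is negative-definite with boundary $S^3$ and $b_1=0$, and in it $K$ bounds a disk representing $\pm v$. For such a disk, the inequality of Ozsv\'ath--Szab\'o~\cite[Theorem~1.1]{OS03} is
\[
2\tau(K)+\sum|v_j|-\sum v_j^2\le0 .
\]
A knot with a positive L-space surgery has $\tau(K)=g(K)$~\cite{OS05lens}. Thus $\sum|v_j|\le m-2g(K)$.

For $K_2$ we have $\sum v_j^2=16$ and $\sum|v_j|\le4$. So the only non-zero entry of $v$ is $\pm4$.

For $K_1$ we have $\sum v_j^2=20$ and $\sum|v_j|\le6$. If every $|v_j|$ were at most $3$, then $\sum v_j^2\le18$. So one entry is $\pm4$, and the only other non-zero entry must be $\pm2$.

In both cases $v$ is divisible by $2$, a contradiction.
\end{proof}

This also settles the mirror images in Fact~\ref{fact:BK}. For $k=3,4$ the fractions of $M_k$ have positive sum, so the double branched cover of its mirror bounds a simply connected negative-definite plumbing. By Proposition~\ref{prop:small}, $K_i(n_i)$ does not. Therefore
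\begin{equation}\label{eq:montesinos}
T_1(18)=M_3\qquad\text{and}\qquad T_2(14)=M_4 .
\end{equation}

\section{Large slopes}

In this section, we follow the lowest degree of Khovanov homology through the links $M_k$ and then through the links $T_i(r)$.

Call a link $L$ \textit{$b$-skew} if $\Kh^a(L)=0$ for all $a<b$ and $\Kh^b(L)$ is supported in $\eps=1$. We allow $\Kh^b(L)=0$, so a $b$-skew link is also $(b-1)$-skew. Call $L$ \textit{strictly} $b$-skew if moreover $\Kh^b(L)\ne0$. By (MO), a strictly $b$-skew link is not quasi-alternating.

\subsection{The Montesinos links}

\begin{lem}\label{lem:montesinos}
The links $M_3$ and $M_4$ are strictly $(-1)$-skew.
\end{lem}

\begin{proof}
Put $R=[-\frac12]+[\frac38]$ and $Q_k=(X+X)*X*\dots*X$, with $k$ stacked crossings. Then $Q_k=[\frac2{2k+1}]$ and $M_k=N(R+Q_k)$. For $0\le k\le4$ we have $\det M_k=30-4k$. The links $N(R)$ and $N(Q_k)$ are two-bridge of determinant $2$, so both are Hopf links.

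Let $J$ be the connected sum of two Hopf links. It is alternating with $\det J=4$, and it has a positive diagram, for which $\sigma=-2$. By (MO) and (Lee), $\Kh(J)$ lies in $\eps=0$ and its lowest $a$-degree is exactly $-2$.

Draw $M_{k-1}$ as $N(R+(Q_k*\bar X))$. The $0$-resolution of the crossing $\bar X$ is $M_k$, and its $1$-resolution is $N(R)\#N(Q_k)=J$. For $1\le k\le4$, Lemma~\ref{lem:skein} gives the exact sequence
\begin{equation}\label{eq:M}
\Kh^{a}(M_{k-1})\to\Kh^{a+1}(M_k)\xrightarrow{\ \partial\ }\Kh^a(J)\to\Kh^{a+1}(M_{k-1}).
\end{equation}

\smallskip
\noindent\textit{Both links are $(-1)$-skew.}
Let $C=(X*X)+X=[\frac32]$. Then $M_0=N([\frac32]+[\frac38])$ has the diagram $N(C+(C*X*X))$. Color the left and right corners of each crossing white, so that all weights are $+1$. There are four white regions, two between the summands and one inside each copy of $C$. So the Goeritz matrix is positive-definite of rank $3$, and $c=3$. By~\eqref{eq:gradings}, $\Kh(M_0)$ lies in $a\ge-3$.

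Applying~\eqref{eq:M} four times, $\Kh(M_1)$ lies in $a\ge-2$, and $\Kh(M_k)$ lies in $a\ge-1$ for $k=2,3,4$. For $k=3,4$ it follows that $\partial\colon\Kh^{-1}(M_k)\to\Kh^{-2}(J)$ is injective. Since $\partial$ lowers $\eps$ by one, $\Kh^{-1}(M_k)$ lies in $\eps=1$.

\smallskip
\noindent\textit{The group $\Kh^{-1}(M_4)$ is non-zero.}
The map $\Kh^{-2}(J)\to\Kh^{-1}(M_3)$ preserves $\eps$. Its source lies in $\eps=0$ and its target in $\eps=1$, so it vanishes. Hence $\Kh^{-1}(M_4)\cong\Kh^{-2}(J)\ne0$.

\smallskip
\noindent\textit{The group $\Kh^{-1}(M_3)$ is non-zero.}
One strand of $Q_3$ joins its two upper endpoints and the other joins its two lower endpoints. So an orientation of $N(R)$ induces one of $M_3$. Choose it so that $N(R)$ is a positive Hopf link.

Both fractions in $R$ have even denominator, so the two arcs of $R$ join its left endpoints and its right endpoints respectively. Consequently the strands of $Q_3$ are traversed in opposite horizontal directions. The three stacked crossings are crossings of the lower strand with itself. Each has a horizontal oriented resolution, and each reverses the horizontal direction of the part of that strand above it. As three is odd, the two strands run in parallel through $X+X$, and these two crossings are positive.

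The oriented resolution of the bottom crossing of $Q_3$ is therefore $J$ with both Hopf links positive, which has signature $-2$. An oriented resolution changes the signature by at most one~\cite{Mu65}, so $\sigma(M_3)\le-1$. By (Lee), $\Kh^a(M_3)\ne0$ for some $a\le-1$, and we have seen that this can only be $a=-1$.
\end{proof}

\subsection{Passing to larger slopes}

\begin{prop}\label{prop:large}
If $r\in\Q$ and $r\ge n_i$, then the link $T_i(r)$ is not quasi-alternating.
\end{prop}

\begin{proof}
Write $T=T_i$. Call a pair of Farey neighbors $n_i\le r_0<r_1\le\infty$ \textit{good} if, for some $b$, the link $T(r_0)$ is strictly $b$-skew and $T(r_1)$ is $(b-1)$-skew. The pair $(n_i,\infty)$ is good with $b=-1$. This follows from~\eqref{eq:montesinos} and Lemma~\ref{lem:montesinos}, since the homology of the unknot $T(\infty)$ lies in $a=0$.

Let $(r_0,r_1)$ be good, with mediant $r$. By Section~\ref{sec:tangles}, Lemma~\ref{lem:skein} applies to the triple $T(r)$, $T(r_0)$, $T(r_1)$. It shows that $\Kh^a(T(r))=0$ for $a<b-1$, and it gives the exact sequence
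\[
0\to\Kh^{b-1}(T(r))\to\Kh^{b}(T(r_0))\xrightarrow{\ \partial\ }\Kh^{b-1}(T(r_1)).
\]
The last two groups lie in $\eps=1$ and $\partial$ lowers $\eps$, so $\partial=0$. Thus $T(r)$ is strictly $(b-1)$-skew. It follows that $(r_0,r)$ is good with the same $b$, and that $(r,r_1)$ is good with $b-1$ in place of $b$.

Every rational number larger than $n_i$ arises from $(n_i,\infty)$ by repeatedly taking mediants. So each $T(r)$ with $n_i\le r<\infty$ is strictly $b$-skew for some $b$, and hence is not quasi-alternating.
\end{proof}

\section{The non-existence of quasi-alternating surgeries}

\begin{proof}[Proof of Theorem~\ref{thm:BKM}(2)]
Suppose that $K_i(r)\cong\dbc(L)$ with $r\in\Q$ and $L$ quasi-alternating. The class of quasi-alternating links is closed under mirroring, so we may assume that the orientations agree.

The double branched cover of a quasi-alternating link is an L-space and bounds a negative-definite $4$-manifold with $H_1=0$; see~\cite[Proposition~3.3 and the proof of Lemma~3.6]{OS05dbc}. The L-space slopes of $K_i$ are those with $r\ge2g(K_i)-1$~\cite{OS11}, so $r>0$. Proposition~\ref{prop:small} then gives $r>m_i$.

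By Fact~\ref{fact:snappy}, $K_i(r)$ is hyperbolic, and exactly one of its isometric involutions has quotient $S^3$. Every smooth involution of a closed hyperbolic $3$-manifold is conjugate to an isometry~\cite{DL09}. Hence the covering involutions of $\dbc(L)$ and $\dbc(T_i(r))$ are conjugate, and $L$ is $T_i(r)$ or its mirror. Since $r>m_i>n_i$, this contradicts Proposition~\ref{prop:large}.
\end{proof}

\section{Observations and questions}

The class found in Lemma~\ref{lem:montesinos} can be checked against the literature. The link $M_4$ has an orientation with signature $3$. For this orientation, the degree $(a,\eps)=(-1,1)$ is $(h,q)=(-4,-9)$, which is one of the bidegrees computed in~\cite[Lemma~3.1]{KT26}.

Fact~\ref{fact:snappy} is needed only because Khovanov homology depends on the branching set. It could be dropped if the following question, which concerns only the surgered manifolds, had a negative answer.

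\begin{ques}
Is any non-trivial surgery on $K_1$ or $K_2$ a formal L-space, in the sense used in~\cite{BKM_QA}?
\end{ques}

Finally, a simpler proof of all of Theorem~\ref{thm:BKM} would need a replacement for the $630$ certificates.

\begin{ques}
Is there a structural condition on an L-space knot that forces a quasi-alternating surgery and holds for all census L-space knots other than $K_1$ and $K_2$?
\end{ques}

\end{document}
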